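\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\OO}{{\cal O}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\GG}{{\cal G}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Pf}{{\rm Pf}}

\begin{document}

\begin{center}
{\Large \bf Two Loop Mass of the Stable Non-BPS State\\[1ex] in SO(32) Heterotic String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\bf Abstract} \bigskip

The lightest SO(32) spinor of heterotic / type I string theory is stable at all couplings, and its mass has been estimated by interpolating between one loop results at the two ends. We extend the heterotic end to two loops. On a circle the particle appears as a pole in the scattering of BPS winding states. We use this to express the two loop mass shift as a finite and fully normalized integral over the moduli space of genus two surfaces with two punctures. At one loop we carry out the integral over the puncture exactly, in terms of Hurwitz class numbers, and sharpen the one loop coefficient from .23 to .2295. These results determine the next interpolating function, which is correct at weak coupling through order $g^5$ instead of $g^3$. The genus two integral is not evaluated numerically here.

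\tableofcontents

\section{Introduction} \label{s1}

Little is known in string theory about observables which are not protected by supersymmetry, once the coupling is of order one. A good test case is the mass of the lightest spinor of SO(32). This particle cannot decay. It is an elementary string state on the heterotic side and a non-BPS D0-brane on the type I side \cite{spinor}. Sen \cite{sen} computed the one loop correction to its mass in both descriptions and joined the two expansions by an interpolating function. From the spread among different interpolations he estimated the error to be about 10\%. Later work treated toroidal compactification \cite{piussen} and enlarged the class of interpolating functions \cite{honda}, but the perturbative input for this mass has remained at one loop. Recent computations of mass shifts of other string states \cite{em,rademacher,recent} are also at one loop.

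At two loops there is a new difficulty. The on-shell two point function diverges logarithmically when the surface splits into two tori with one puncture on each, and the finite term that accompanies the subtraction is part of the answer. A general off-shell prescription was given in \cite{prs}. The closest earlier work at genus two is \cite{bhattacharya}, which uses picture changing operators to show that the massless heterotic states stay massless and sets up the computation at the first massive level. We take a different route, and have not compared the two integrands. We know of no earlier closed and normalized formula for the two loop mass.

The mass of a particle can be read from the poles of an S-matrix whose external states are not renormalized. As noted in \cite{prs}, the spinor never appears as a pole in the scattering of massless states. We shall see that it does appear in the scattering of two BPS winding states on a circle of any radius. For this process the two loop amplitude follows from the work of D'Hoker and Phong \cite{dp}. Factorization of the genus two amplitude on the first massive pole was used in \cite{dgp} to fix the normalization of the type II amplitude, and one loop mass shifts have been extracted from double poles in \cite{em}. Here we keep the triple and the double pole at genus two. The unknown normalizations and vertex corrections cancel, and we are left with the formula \eqref{emain} for the two loop mass shift. This is our main result.

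We have not evaluated the genus two integral in \eqref{emain}. Thus we obtain the next order of the approximation as an explicit integral, but we do not claim a smaller numerical error at finite coupling than that estimated in \cite{sen}.

In \S\ref{s2} we set up the notation and state the two loop formula. In \S\ref{s3} we reduce the one loop coefficient to a rapidly converging series. In \S\ref{s4} we derive the two loop formula, and in \S\ref{s5} we use it to construct the next interpolating function. Appendix \ref{sa} shows that the integrals converge, and appendix \ref{sb} contains a check of the normalization.

\section{Conventions and Strategy} \label{s2}

We use the conventions of \cite{sen}. The heterotic string has $\alpha'=1$, the coefficient of the Einstein term in the string frame is $1/2g_H^2$, and $g_H=(2\pi)^{7/2}g$. We write the string frame mass $m$ of the spinor as
\be \label{edelta}
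m^2 = 4\left(1+\delta_1 g^2+\delta_2 g^4+\OO(g^6)\right).
\ee
The Einstein frame mass is $2^{15/8}\pi^{7/8}F(g)$ with $F=g^{1/4}m/2$. The results of \cite{sen} are
\be \label{eold}
F=g^{1/4}\left(1+K_w g^2+\OO(g^4)\right),\qquad F=g^{3/4}\left(1+K_s g^{-1}+\OO(g^{-2})\right),
\ee
for small and large $g$ respectively, with $K_w=\delta_1/2\simeq .23$ and $K_s\simeq .351$.

Let $\Sigma$ be a Riemann surface of genus $h$. We denote by $\omega_I$ its normalized abelian differentials, by $\Omega$ its period matrix and by $E(z,z')$ its prime form. We also define
\be
Y=\im\Omega,\qquad \zeta_I=\int_{z'}^z\omega_I,\qquad
\Delta(z,z')=\omega_1(z)\omega_2(z')-\omega_2(z)\omega_1(z').
\ee
For $h=1$ we set $\Omega=\tau=u+iv$ and $z'=0$, and use the flat coordinate $z\sim z+1\sim z+\tau$, so that $E=\vt_{11}(z)/\vt_{11}'(0)$. All measures such as $d^2z$ and $d^6\Omega$ are products of the differentials of the real and imaginary parts.

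Let $\Lambda$ be the ${\rm Spin}(32)/{\mathbb Z}_2$ lattice and $\lambda=({1\over2},\ldots,{1\over2})$ a spinor weight. The gauge degrees of freedom enter through
\be
\Theta_h=\sum_{\mu^I\in\Lambda}e^{i\pi\Omega_{IJ}\mu^I\cdot\mu^J+2\pi i\,\zeta_I\,\mu^I\cdot\lambda}
=2^{-h}\sum_\nu\vt_\nu(\zeta/2)^{16},
\ee
where $\nu$ runs over all $4^h$ characteristics. The left-moving oscillators give $1/\overline{\chi_h}$. Here $\chi_1=\eta^{24}$, and $\chi_2$ is the Igusa cusp form of weight ten, normalized by
\be \label{eigusa}
\chi_2\simeq(2\pi i\,\Omega_{12})^2\,\eta(\Omega_{11})^{24}\,\eta(\Omega_{22})^{24}\qquad\hbox{as }\Omega_{12}\to0.
\ee
We now introduce
\be \label{ew}
\begin{split}
W_1&=v^{-5}\,e^{-4\pi(\im z)^2/v}\;{E^2\over\overline E^{\,2}}\;{\overline{\Theta_1}\over\overline{\chi_1}}\,,\qquad
\GG=\ln|E|-{\pi(\im z)^2\over v}\,,\\
W_2&=(\det Y)^{-5}\,e^{-4\pi\,\im\zeta\cdot Y^{-1}\cdot\im\zeta}\;\Delta^2\,{E^2\over\overline E^{\,2}}\;{\overline{\Theta_2}\over\overline{\chi_2}}\,,
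\end{split}
\ee
and
\be \label{eone}
\delta_1=-{1\over16\pi}\int_{\FF_1}d^2\tau\int_\Sigma d^2z\,W_1,\qquad
\gamma_1=-{1\over16\pi}\int_{\FF_1}d^2\tau\int_\Sigma d^2z\,W_1\,\GG,
\ee
where $\FF_h$ is the standard fundamental domain of $Sp(2h,{\mathbb Z})$. The first of these is the one loop result of \cite{sen}, rewritten using $\vt_{11}'(0)=-2\pi\eta^3$. The second defines $\gamma_1$. We shall show that
\be \label{emain}
\boxed{\;\delta_2=4\,\delta_1\gamma_1+\lim_{\rho\to0}\bigg[\delta_1^2\,(1-2\ln\rho)
-{1\over32\pi}\int_{\substack{\FF_2\\ |\Omega_{12}|>2\pi\rho}}d^6\Omega\int_{\Sigma\times\Sigma}d^2z\,d^2z'\;W_2\bigg].\;}
\ee
In both \eqref{eone} and \eqref{emain} we follow the usual level matching rule: near a non-separating degeneration the twist angles are integrated before the lengths.

Our strategy is to compute an amplitude $\AAA$ that has a pole at the mass of the spinor. Let $k$ be the ten dimensional momentum in this channel, and define
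\be
\sigma=-k^2/4,\qquad \eps=1-\sigma.
\ee
After removing an overall power of $g$, the pole term is
\be
\AAA\simeq{Z_0+Z_1g^2+\cdots\over\eps+\delta_1g^2+\delta_2g^4+\cdots}\,.
\ee
Expanding this as $\sum_h g^{2h}\AAA_h$ gives
\be \label{epoles}
\AAA_1=-{Z_0\delta_1\over\eps^2}+{Z_1\over\eps}+\cdots,\qquad
\AAA_2={Z_0\delta_1^2\over\eps^3}-{Z_0\delta_2+Z_1\delta_1\over\eps^2}+\cdots.
\ee
Let $r_h$ be the coefficient of the second most singular term in $\AAA_h$ divided by that of the most singular term. Then $r_1=-Z_1/Z_0\delta_1$ and $r_2=r_1-\delta_2/\delta_1^2$, so that
\be \label{eratio}
\delta_2=\delta_1^2\,(r_1-r_2).
\ee
The overall normalizations of $\AAA_1$ and $\AAA_2$ are therefore not needed.

\section{Weak coupling expansion at one loop} \label{s3}

Since $\delta_1^2$ multiplies $\ln\rho$ in \eqref{emain}, we need a better form of $\delta_1$ than a four dimensional integral. Let $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$. The even weak Jacobi forms are generated over ${\mathbb C}[E_4,E_6]$ by \cite{ez}
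\be
A=-4\pi^2E^2=y-2+y^{-1}+\OO(q),\qquad B=y+10+y^{-1}+\OO(q),
\ee
which have index one and weights $-2$ and $0$. In terms of these
\be
W_1=v^{-5}e^{-4\pi(\im z)^2/v}\,A\,\overline\psi,\qquad \psi={\Theta_1\over\eta^{24}A}\,.
\ee
The function $\Theta_1$ has weight 8 and index 2, and counting roots gives
\be
\Theta_1=1+q\,(120y+240+120y^{-1})+\cdots.
\ee
The space of such forms is spanned by $E_4^2B^2$, $E_4E_6AB$, $E_4^3A^2$ and $\eta^{24}A^2$. The $q^0$ term and the absence of $qy^2$ fix all four coefficients:
\be \label{etheta}
\Theta_1={1\over144}(E_4B-E_6A)^2-2\,\eta^{24}A^2.
\ee

Next we use the following identity from \cite{dmz}:
\be
{B^2\over A}=E_4A-288\sum_{n,r}H(4n-r^2)\,q^ny^r+144\,S,\qquad
S=\sum_{s\in{\mathbb Z}}{q^{s^2+s}y^{2s+1}\over(1-q^sy)^2}\,.
\ee
Here $H$ is the Hurwitz class number, with $H(0)=-1/12$. Together with \eqref{etheta} and $E_6^2=E_4^3-1728\eta^{24}$ this gives $\psi=\psi^F+fS$, where
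\be
f=E_4^2/\eta^{24}=q^{-1}+504+73764\,q+2695040\,q^2+\cdots,
\ee
\be
\psi^F=-2f\sum_{n,r}H(4n-r^2)\,q^ny^r+{E_4(E_4^2A-E_6B)\over72\,\eta^{24}}-14A.
\ee
The coefficients of $q^ny^r$ in $A$ and $\psi^F$ depend only on $D=4n-r^2$. We call them $C(D)$ and $G(D)$. The first few are
\begin{center}\small
\begin{tabular}{|c|r|r|r|r|r|r|r|r|}\hline
$D$&$-1$&0&3&4&7&8&11&12\\ \hline
$C$&1&$-2$&8&$-12$&39&$-56$&152&$-208$\\ \hline
$G$&0&122&4126&26356&261136&1144164&7270932&26094316\\ \hline
\end{tabular}
\end{center}
Let $h_j=\sum C(D)q^{D/4}$ and $g_j=\sum G(D)q^{D/4}$, with the sums over $D\equiv-j$ mod 4, for $j=0,1$. Let $a_r=\sum_nC(4n-r^2)q^n$ be the coefficient of $y^r$ in $A$.

We can now do the $z$ integral. In the term containing $\psi^F$, the integral over ${\rm Re}\,z$ matches the powers $y^r$ and $\bar y^r$. The sum over $r\equiv j$ mod 2 then extends the Gaussian integral over $\im z$ to the whole line. The result is ${1\over2}\sqrt v\sum_jh_j\overline{g_j}$.

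In the term containing $S$, the sum over $s$ unfolds the torus into the cylinder, with $S$ replaced by $y/(1-y)^2$. The double zero of $A$ keeps the integrand bounded at $z=0$. The two halves of the cylinder contribute equally, and for $\im z>0$ we have $y/(1-y)^2=\sum_{r\ge1}ry^r$. We then need
\be
\int_0^\infty dx\,e^{-4\pi rx-4\pi x^2/v}={\sqrt v\over4}\,e_r,\qquad e_r\equiv e^{\pi r^2v}\,{\rm erfc}(r\sqrt{\pi v}).
\ee
Adding the two terms we get the exact formula
\be \label{eexact}
\delta_1=-{1\over32\pi}\int_{\FF_1}{d^2\tau\over v^{9/2}}\bigg[h_0\overline{g_0}+h_1\overline{g_1}+\overline f\,\sum_{r\ge1}r\,a_r\,e_r\bigg].
\ee

Let us write the part of the bracket that is even in $u$ as $\sum_{n\ge0}B_n(v)\cos2\pi nu$. For example,
\be
\begin{split}
B_0&=-244+504\,e_1+33008\,|q|^{3/2}+\{73764(8e_1-4e_2)-316272\}|q|^2+\cdots,\\
B_1&=e_1|q|^{-1}+4126\,|q|^{1/2}+\{73764\,e_1+504(8e_1-4e_2)-54176\}|q|+\cdots.
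\end{split}
\ee
The terms with $n\geq1$ survive the $u$ integral only for $v<1$. Hence $\delta_1=-\sum_nT_n/32\pi$, with
\be
T_0=\int_{\FF_1}{d^2\tau\over v^{9/2}}B_0,\qquad
T_n=-{1\over\pi n}\int_0^{1/2}{x\,dx\,\sin2\pi nx\over(1-x^2)^{11/4}}\,B_n\big(\sqrt{1-x^2}\big).
\ee
Since $|q|<.0044$ in $\FF_1$, the series converges fast enough to be summed by hand. At the positive nodes of the ten point Gauss rule on $[-{1\over2},{1\over2}]$ we find
\begin{center}\small
\begin{tabular}{|c|r|r|r|r|r|}\hline
$x$&.07444&.21670&.33970&.43253&.48695\\ \hline
$B_1$&266.95&253.77&235.29&219.31&209.80\\
$B_2$&17.77&20.88&27.51&37.09&45.59\\
$B_3$&.91&1.24&2.09&3.67&5.43\\
$B_4$&.03&.05&.10&.23&.41\\ \hline
\end{tabular}
\end{center}
This gives $T_1=-8.187$, $T_2=.429$, $T_3=-.025$ and $T_4=.001$. The first term, the second term and the remaining terms of $B_0$ contribute $-82.587$, $43.923$ and $.311$ to $T_0$. The total is $-46.135$, and so
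\be \label{evalue}
\delta_1\simeq.4589,\qquad K_w\simeq.2295,
\ee
in agreement with the two digits given in \cite{sen}. The accuracy of \eqref{evalue} is judged from the size of the last terms kept, and is not a rigorous bound.

\section{Weak coupling expansion at two loops} \label{s4}

We compactify the theory on a circle of radius $R$ without Wilson lines. A state is labelled by its nine dimensional momentum $p$ and its charge $Q=(\mu;n,w)$, where $\mu\in\Lambda$ and $n,w$ are the momentum and winding numbers. Its right-moving (holomorphic) and left-moving momenta are
\be
K={1\over\sqrt2}\Big(p,\,{n\over R}-wR\Big),\qquad
P={1\over\sqrt2}\Big(p,\,{n\over R}+wR,\,\sqrt2\,\mu\Big).
\ee
They satisfy $P\cdot P'-K\cdot K'=Q\cdot Q'$, where $Q\cdot Q'=\mu\cdot\mu'+nw'+n'w$. For $Q^2=2$ there is a BPS multiplet with $K^2=0$. The right-moving part of its vertex operator is that of a gauge boson of null momentum $K$, and the left-moving part is a pure exponential.

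We scatter four NS sector states of this type, all incoming, with
\be \label{echarges}
Q_1=(\lambda;-1,1),\qquad Q_2=(0;-1,-1),\qquad Q_3=-Q_2,\qquad Q_4=-Q_1.
\ee
Then $Q_i^2=2$, $Q_1\cdot Q_2=Q_3\cdot Q_4=0$, and $Q_1+Q_2=(\lambda;-2,0)$. Thus the (12) channel carries the spinor weight and no winding, and $\sigma=-K_1\cdot K_2$. The only states with this charge at $\sigma=1$ form the single long multiplet of 256 states whose mass we want, carrying two units of momentum along the circle. There is therefore only one pole near $\sigma=1$, and as $R\to\infty$ its position gives the ten dimensional mass. We keep $\sigma'=-K_2\cdot K_3$ at a generic value.

We now recall the amplitudes. Let $K^I,P^I$ be the loop momenta, built from $p^I$ and $Q^I$, and define
\be
\HH(K)=\exp\Big[i\pi\Omega_{IJ}K^I\!\cdot K^J+2\pi i\sum_iK^I\!\cdot K_i\int^{z_i}\omega_I\Big]\prod_{i<j}E(z_i,z_j)^{K_i\cdot K_j}.
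\ee
After the sum over spin structures, and up to total derivatives in the $z_i$ that drop out, the right-moving amplitude at fixed loop momenta is a constant times $t_8F^4\,{\cal Y}_h\,\HH(K)$. Here
\be \label{ey}
{\cal Y}_1=1,\qquad
{\cal Y}_2=\sigma\,\Delta_{14}\Delta_{23}-\sigma'\,\Delta_{12}\Delta_{34},\qquad \Delta_{ij}\equiv\Delta(z_i,z_j).
\ee
For $h=1$ this is the classic result \cite{ghmr}. For $h=2$ it is the result of \cite{dp}, simplified using $\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$. The chiral amplitude depends only on the right-moving data, so it applies to \eqref{echarges}. The odd spin structures do not contribute because $K_1\wedge\cdots\wedge K_4=0$. The left-movers are free bosons. Dropping the common factor $t_8F^4$, we get
\be \label{eamp}
\AAA_h=c_h\int_{\MM_{h,4}}{{\cal Y}_h\over\overline{\chi_h}}\;{1\over R^h}\sum_{Q^I}\int d^{9h}p\;\HH(K)\,\overline{\HH(P)}\,,
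\ee
with constants $c_h$. The bar does not act on the momenta. The symbol $\int_{\MM_{h,n}}$ stands for ${1\over2}\int_{\FF_h}$ times the integral over the punctures, one of which is fixed for $h=1$. The factor $1/2$ accounts for the involution of the surface. As usual \eqref{eamp} is defined by analytic continuation in the momenta \cite{dp,witten}.

The coupling in which \eqref{eamp} is an expansion is the coupling of \S\ref{s2}. Indeed the chiral amplitudes with three or fewer external states vanish at one and two loops \cite{ghmr,dp}, so that the BPS masses and Newton's constant receive no correction to this order. Nor are we free to add a multiple of $\AAA_1$ to $\AAA_2$ as a boundary term. In the gauge boson amplitude this would produce a two loop ${\rm tr}F^4$ coupling, whereas that coupling is fixed at one loop by its relation to the Green-Schwarz term \cite{tseytlin}.

Poles at $\sigma=1$ come from the degenerations that separate the punctures 1, 2 from 3, 4. There are three of these.
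\begin{enumerate}
\item[(a)] $z_1\to z_2$. Since $P_1\cdot P_2=K_1\cdot K_2=-\sigma$, the integrand goes as $|z_1-z_2|^{-2\sigma}$. Its coefficient is the integrand with a single fused puncture carrying $K_1+K_2$ and $P_1+P_2$.

\item[(b)] $z_3\to z_4$, which behaves in the same way.

\item[(c)] For $h=2$, the surface splits into two tori, with 1, 2 on the first and 3, 4 on the second.
\end{enumerate}
The other separating degenerations give no such pole. They either depend on $\sigma'$, or carry zero momentum or the momentum of one external state. In the last two cases \eqref{eamp} gives a bounded integrand, of the form $(t/\bar t)^n$ or smaller in the degeneration parameter $t$. The non-separating degenerations give branch points. One of these sits at $\eps=0$, but by appendix \ref{sa} it is too weak to affect the terms displayed in \eqref{epoles}.

To analyze (c) we glue the tori by $xx'=t$, where $x,x'$ are flat coordinates centred at the nodes. For $z$ on the first torus and $z'$ on the second, the leading behaviour is \cite{fay}
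\be \label{efay}
\Omega_{12}\simeq-2\pi it,\qquad E(z,z')^2\simeq-t^{-1}E(z)^2E(z')^2,\qquad \Delta(z,z')\simeq1,
\ee
where $z,z'$ on the right are measured from the nodes. If the two points are on the same torus, $\Delta=\OO(t)$. Now
\be
(K_1+K_2)\cdot(K_3+K_4)=2\sigma,\qquad(P_1+P_2)\cdot(P_3+P_4)=2\sigma-4.
\ee
Hence the prime forms that connect the two tori give $|t|^{-2\sigma}\,\bar t^{\,2}$. From \eqref{eigusa}, $\overline{\chi_2}$ supplies $(2\pi)^{-4}\,\bar t^{-2}$, and $d^2\Omega_{12}=4\pi^2d^2t$. So the integrand with ${\cal Y}_2$ removed tends to
\be \label{efact}
{1\over4\pi^2}\,{d^2t\over|t|^{2\sigma}}\times(\hbox{torus integrand for 1, 2})\times(\hbox{torus integrand for 3, 4}).
\ee
Each torus has one fused puncture at its node. Its integrand is thus the same function that appears as the coefficient in (b) or (a) for $h=1$.

The symmetry factors also factorize. Near $\Omega_{12}=0$ the domain $\FF_2$ is one quarter of $\FF_1\times\FF_1\times\hbox{disc}$, and the punctures can be assigned to the tori in two ways. This gives ${1\over2}\cdot{1\over4}\cdot2=({1\over2})^2$.

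In all three cases the factor $\Delta_{12}\Delta_{34}$ vanishes on the degeneration and removes the pole. We can therefore replace ${\cal Y}_2$ by $(1-\eps)\Delta_{14}\Delta_{23}$. The product $\Delta_{14}\Delta_{23}$ tends to 1 in (c), and to $\Delta(z,z')^2$ when (a) and (b) occur together.

The poles now follow from the elementary identity
\be \label{elemma}
\begin{split}
\int{d^2t\over|t|^{2-2\eps}}\,\varphi(t)&={\pi\over\eps}\,\varphi(0)+\Pf\!\int{d^2t\over|t|^2}\,\varphi(t)+\OO(\eps),\\
\Pf\!\int{d^2t\over|t|^2}\,\varphi&\equiv\lim_{\rho\to0}\bigg[\int_{|t|>\rho}{d^2t\over|t|^2}\,\varphi+2\pi\ln\rho\;\varphi(0)\bigg],
\end{split}
\ee
which we apply to each of the independent parameters $z_1-z_2$, $z_3-z_4$ and $t$. We need three quantities.
\begin{itemize}
\item $I(\eps)=I+\eps I'+\cdots$ is the integral over $\MM_{1,2}$ with two fused punctures.
\item $V_a$ is the finite part at $\eps=0$ of the integral over $\MM_{1,3}$ with the punctures 1, 2 and one fused puncture. The finite part is taken in the flat coordinate $z_1-z_2$. We define $V_b$ in the same way for 3, 4, and set $V=V_a+V_b$.
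\item $J$ is $4\pi^2$ times the finite part at $\eps=0$, taken in $t$, of the integral over $\MM_{2,2}$ with two fused punctures and the factor $\Delta^2$.
\end{itemize}

At genus one the double pole needs both (a) and (b). The rest of the simple pole comes from one of them, with the finite part in the other. Thus
\be \label{ea1}
\AAA_1=c_1\bigg[{\pi^2\over\eps^2}\,I(\eps)+{\pi\over\eps}\,V+\cdots\bigg].
\ee
At genus two the triple pole needs (a), (b) and (c), and by \eqref{efact} its coefficient contains $I(\eps)^2$. The other double poles come from the three pairs. The pair (a,b) gives $J$, the pair (a,c) gives $IV_b$, and the pair (b,c) gives $IV_a$. Thus
\be \label{ea2}
\AAA_2={c_2\over4\pi^2}\,(1-\eps)\bigg[{\pi^3\over\eps^3}\,I(\eps)^2+{\pi^2\over\eps^2}\,(J+IV)+\cdots\bigg].
\ee
From these we read off
\be
r_1={I'\over I}+{V\over\pi I}\,,\qquad r_2=-1+{2I'\over I}+{V\over\pi I}+{J\over\pi I^2}\,.
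\ee
The vertex correction $V$ is the only quantity that involves the individual winding states. It cancels in \eqref{eratio}, which becomes
\be \label{ekey}
\delta_2=\delta_1^2\bigg(1-{I'\over I}-{J\over\pi I^2}\bigg).
\ee

It remains to take $R\to\infty$. The fused punctures carry no winding, so the sectors with $w^I\ne0$ are exponentially suppressed and the sums over $n^I$ become integrals. The sum over $\mu^I$ gives $\overline{\Theta_h}$. The Gaussian integral over the ten dimensional loop momenta, together with the prime forms, gives
\be
(\det Y)^{-5}\,e^{-4\pi\sigma\,\im\zeta\cdot Y^{-1}\cdot\im\zeta}\,E^{2\sigma}\,\overline E^{\,2\sigma-4}.
\ee
Comparing with \eqref{ew} we get
\be
I(\eps)=\int_{\MM_{1,2}}W_1\,e^{-4\eps\GG},\qquad J=4\pi^2\,\Pf\!\int_{\MM_{2,2}}W_2.
\ee
Eq.~\eqref{eone} then gives $I=-8\pi\delta_1$ and $I'/I=-4\gamma_1/\delta_1$. By \eqref{efay}, \eqref{efact} and \eqref{elemma},
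\be \label{ej}
J=\lim_{\rho\to0}\bigg[2\pi^2\int_{\substack{\FF_2\\|\Omega_{12}|>2\pi\rho}}d^6\Omega\int d^2z\,d^2z'\,W_2+2\pi I^2\ln\rho\bigg].
\ee
The cut-off on $\Omega_{12}$ also removes a region where both punctures lie on the same torus. The integrand is bounded there, so this has no effect in the limit. Substituting \eqref{ej} into \eqref{ekey} we arrive at \eqref{emain}.

As a check, the answer must not depend on our use of flat coordinates. Suppose that we rescale the coordinate on each torus by $b(\tau)$, as happens in a modular transformation. Let $\langle\cdot\rangle$ denote the average with weight $W_1$. Then $\GG$ shifts by $\ln|b|$, so $4\delta_1\gamma_1$ shifts by $4\delta_1^2\langle\ln|b|\rangle$. At the same time $t$ is multiplied by $b(\Omega_{11})\,b(\Omega_{22})$, which shifts the limit in \eqref{emain} by $-4\delta_1^2\langle\ln|b|\rangle$. The two changes cancel. We also note that $W_h$ is complex conjugated under $(\Omega,\zeta)\to(-\overline\Omega,-\overline\zeta)$. Hence $\delta_2$ is real, as it must be for a stable particle.

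\section{Analysis of the results and interpolating function} \label{s5}

Let $\kappa=\delta_2/\delta_1^2$. The weak coupling expansion is now
\be
F(g)=g^{1/4}\Big\{1+K_wg^2+\Big(2\kappa-{1\over2}\Big)K_w^2\,g^4+\OO(g^6)\Big\}.
\ee
The interpolating function $F_{m,n}$ of \cite{sen} is $g^{1/4}$ times the $2(m+n+1)$-th root of a polynomial of degree $m+n+1$. The polynomial is fixed by matching the weak coupling series through order $g^m$ and the strong coupling series through order $g^{-n}$. The highest one available from \eqref{eold} is
\be
F_{3,1}=g^{1/4}\left(1+5\delta_1g^2+10K_sg^4+g^5\right)^{1/10}.
\ee
Taking the seventh power of \eqref{edelta}, we can now go two steps further:
\be \label{enew}
F_{5,1}=g^{1/4}\left(1+7\delta_1g^2+7\delta_1^2(\kappa+3)\,g^4+14K_sg^6+g^7\right)^{1/14}.
\ee
It has no free parameters. Its relative error at weak coupling is $\OO(g^6)$, compared with $\OO(g^4)$ for $F_{3,1}$.

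The two loop coefficient cannot be guessed from the earlier data. Expanding $F_{3,1}$ to order $g^4$ would give
\be
\kappa={2K_s\over\delta_1^2}-2\simeq1.3,
\ee
while the Pad\'e approximant $P_{3,1}$ of \cite{sen}, which has the same input, would give
\be
\kappa=-{\delta_1\over1-\delta_1(1-2K_s)}\simeq-.5.
\ee
The two disagree even on the sign of $\delta_2$.

Finally we ask how accurately the integral in \eqref{emain} has to be computed. The inequality of arithmetic and geometric means gives, for all $g>0$,
\be
g^{-4}+7\delta_1g^{-2}+14K_sg^2+g^3\ \ge\ 2\sqrt{98\,\delta_1K_s}+{7\over3^{3/7}4^{4/7}}\ >\ 6.7\times7\delta_1^2.
\ee
The polynomial in \eqref{enew} therefore exceeds $7\delta_1^2(\kappa+9.7)g^4$. It follows that $F_{5,1}$ is real and positive at all couplings if $\kappa>-9.7$. It also follows that for $\kappa>\kappa'>-9.7$ and all $g$,
\be
1\le{F_{5,1}(g;\kappa)\over F_{5,1}(g;\kappa')}\le\left({\kappa+9.7\over\kappa'+9.7}\right)^{1/14}.
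\ee
For $\kappa'\ge-3$, an error of one unit in $\kappa$ thus changes $F_{5,1}$ by no more than 1\% at any coupling. This bounds the uncertainty in the interpolating function. It does not bound the distance of that function from the exact mass.

\appendix

\section{Convergence of the integrals} \label{sa}

In this appendix we show that the logarithm subtracted in \eqref{emain} is the only divergence. Near a boundary of $\MM_{2,2}$ we assign a plumbing parameter $t_e$ to each long tube $e$, and denote by $k_e$ and $\mu_e$ the momentum and the gauge charge that flow through it. Before the loop momenta are integrated, the integrand is a product of a holomorphic and an anti-holomorphic factor. It has the expansion
\be
\prod_e{d^2t_e\over|t_e|^2}\,|t_e|^{k_e^2/2}\ \sum_{N,\bar N}a_{N\bar N}\prod_et_e^{N_e}\,\bar t_e^{\,\bar N_e},
\ee
with coefficients analytic in the momenta. The order of a meromorphic function along a divisor is fixed at a generic point of the divisor. We can therefore find the lowest powers one tube at a time. There are four cases.
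\begin{enumerate}
\item The tube joins two tori with one puncture on each. Then $k_e^2=-4$ and $N_e,\bar N_e\ge1$, by \eqref{efact}. The leading term gives the logarithm and all the others converge.

\item The tube joins two tori, and both punctures are on one of them. Then $k_e=0$ and $\Delta^2/\overline{\chi_2}=\OO(t^2/\bar t^{\,2})$. Hence $N_e\ge3$ and $\bar N_e\ge-1$, and the integral converges absolutely.

\item The punctures collide. Then $k_e=0$ and $\Delta^2E^2/\overline E^{\,2}=\OO(t^4/\bar t^{\,2})$, with the same conclusion.

\item The tube is non-separating. Then $N_e\ge0$, since $d\Omega_{II}\propto dt/t$ and $\Delta^2E^2$ is regular. Also $\bar N_e\ge\mu_e^2/2-1$, since $\chi_2$ has a simple zero.
\end{enumerate}

Only the last case needs more work. The integrals over the phases of the $t_e$ set $N_e=\bar N_e$. Writing $|t_e|=e^{-2L_e}$, each tube then contributes $dL_e\,e^{-L_e(k_e^2+4N_e)}$. A tube with $\mu_e$ in the spinor class has $\mu_e^2\ge4$ and hence $N_e\ge1$. By charge conservation there is a path of such tubes from one puncture to the other.

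We route the external momentum along this path, in its rest frame, and take the loop momenta to be Euclidean. If $\ell_e$ is the loop momentum in the tube $e$, then both on and off the path
\be
{\rm Re}\,(k_e^2+4N_e)\ge\ell_e^2.
\ee
So each $L_e$ integral is bounded by $1/\ell_e^2$. There are at most five tubes, and at most three of them carry the same loop momentum. In $D$ dimensions the worst infrared behaviour is therefore $\int d^D\ell/\ell^6$ in one loop, and $\int d^{2D}\ell/\ell^{10}$ in both loops together. These converge for $D=9$ and $D=10$. Large momenta are damped by the Gaussian factor.

At genus one there are at most two tubes in the loop, and a derivative with respect to $\eps$ adds one more propagator. The same bound then shows that $I$ and $I'$, and hence $\delta_1$ and $\gamma_1$, are finite. Thus the threshold for emitting soft quanta at $\eps=0$ does not affect the terms kept in \eqref{ea1} and \eqref{ea2}.

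\section{A check on the normalization} \label{sb}

The coefficient of the genus two integral in \eqref{emain} was fixed by the separating degeneration, which describes a reducible graph. Here we check that it also gives the right weight to the irreducible graphs in which the spinor emits and reabsorbs two soft bosons. The left-moving factor is a correlator of the bosonic string and factorizes correctly in every channel. What needs testing is the right-moving factor $\Delta^2E^2$. Soft couplings are universal, so this factor must be the same for all orderings of the emission and absorption points. At one loop it is the constant term of $A$, namely $-2$.

Let both handles degenerate. The surface becomes a sphere with points $a_I$ and $b_I$ identified, on which
\be
\omega_I={1\over2\pi i}\,d\ln{z-a_I\over z-b_I}\,,\qquad E=z-z',\qquad
e^{2\pi i\Omega_{12}}={(a_1-a_2)(b_1-b_2)\over(a_1-b_2)(b_1-a_2)}\,.
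\ee
We use $SL(2,{\mathbb C})$ to set $z=0$ and $z'=\infty$ and to fix the overall scale. Up to a constant, $\Delta^2E^2\,d\Omega_{12}\,dz\,dz'$ then becomes the logarithmic measure on the $a_I,b_I$ times
\be
{\cal R}={(a_1-b_1)^2(a_2-b_2)^2(a_1b_1-a_2b_2)^2\over a_1b_1a_2b_2\,(a_1-a_2)(a_1-b_2)(b_1-a_2)(b_1-b_2)}\,.
\ee
For each ordering we place the four points at $\alpha\beta\gamma$, $\beta\gamma$, $\gamma$ and $1$, with $\alpha,\beta,\gamma$ small. The soft exchange is the constant term in the Laurent expansion of ${\cal R}$. The reducible, nested and crossed orderings give
\be
\begin{split}
(a_1,b_1,a_2,b_2):\quad&{\cal R}={(1-\alpha)^2(1-\gamma)^2(1-\alpha\beta^2\gamma)^2\over\alpha\gamma\,(1-\beta)(1-\alpha\beta)(1-\beta\gamma)(1-\alpha\beta\gamma)}\,,\\[1ex]
(a_1,a_2,b_2,b_1):\quad&{\cal R}={(\alpha-\gamma)^2(1-\beta)^2(1-\alpha\beta\gamma)^2\over\alpha\beta\gamma\,(1-\alpha)(1-\gamma)(1-\alpha\beta)(1-\beta\gamma)}\,,\\[1ex]
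(a_1,a_2,b_1,b_2):\quad&{\cal R}=-{(1-\alpha\beta)^2(1-\beta\gamma)^2(1-\alpha\gamma)^2\over\alpha\beta\gamma\,(1-\alpha)(1-\beta)(1-\gamma)(1-\alpha\beta\gamma)}\,.
\end{split}
\ee
The constant terms are $(-2)(-2)$, $(-2)(-2)$ and $-(1+1-6)$ respectively. All three equal 4, the square of the one loop factor, as required.

\begin{thebibliography}{99}

\bibitem{spinor} A.~Sen, ``SO(32) spinors of type I and other solitons on brane-antibrane pair,'' hep-th/9808141.

\bibitem{sen} A.~Sen, ``S-duality improved superstring perturbation theory,'' arXiv:1304.0458.

\bibitem{piussen} R.~Pius and A.~Sen, ``S-duality improved perturbation theory in compactified type I / heterotic string theory,'' arXiv:1310.4593.

\bibitem{honda} M.~Honda, ``On perturbation theory improved by strong coupling expansion,'' arXiv:1408.2960.

\bibitem{em} L.~Eberhardt and S.~Mizera, ``Evaluating one-loop string amplitudes,'' arXiv:2302.12733; ``Summing up superstring scattering,'' arXiv:2612.19003.

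\bibitem{rademacher} M.~M.~Baccianti, J.~Chandra, L.~Eberhardt, T.~Hartman and S.~Mizera, ``Rademacher expansion of modular integrals,'' arXiv:2501.13827.

\bibitem{recent} M.~Bianchi, M.~Firrotta and L.~Grimaldi, ``One-loop mass corrections and decay widths of Type II heavy string states,'' arXiv:2603.11343; D.~Das, S.~Mandal, A.~Sarkar, A.~G.~Tojan and M.~Verma, ``Complex self-energy matrix at one loop for massive states in Type II superstrings,'' arXiv:2611.36448.

\bibitem{prs} R.~Pius, A.~Rudra and A.~Sen, ``Mass renormalization in string theory: special states,'' arXiv:1311.1257.

\bibitem{bhattacharya} R.~Bhattacharya, ``Two loop mass renormalisation in heterotic string theory: NS states,'' arXiv:2205.01323.

\bibitem{dp} E.~D'Hoker and D.~H.~Phong, ``Two-loop superstrings VI: non-renormalization theorems and the 4-point function,'' hep-th/0501197.

\bibitem{dgp} E.~D'Hoker, M.~Gutperle and D.~H.~Phong, ``Two-loop superstrings and S-duality,'' hep-th/0503180.

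\bibitem{ez} M.~Eichler and D.~Zagier, {\it The Theory of Jacobi Forms}, Birkh\"auser (1985).

\bibitem{dmz} A.~Dabholkar, S.~Murthy and D.~Zagier, ``Quantum black holes, wall crossing, and mock modular forms,'' arXiv:1208.4074.

\bibitem{ghmr} D.~J.~Gross, J.~A.~Harvey, E.~Martinec and R.~Rohm, ``Heterotic string theory (II): the interacting heterotic string,'' Nucl.\ Phys.\ B {\bf 267} (1986) 75.

\bibitem{witten} E.~Witten, ``The Feynman $i\epsilon$ in string theory,'' arXiv:1307.5124.

\bibitem{tseytlin} A.~A.~Tseytlin, ``On SO(32) heterotic - type I superstring duality in ten dimensions,'' hep-th/9505220.

\bibitem{fay} J.~D.~Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer (1973).

\end{thebibliography}

\end{document}
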